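# Newman's theorem for one-relator products of torsion-free groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ and $B$ be torsion-free groups, let $w\in A*B$ be an element not conjugate into a factor, and let $k\ge 2$. We prove that $A$ and $B$ embed in $(A*B)/\langle\langle w^k\rangle\rangle$ and that this group is hyperbolic relative to $\{A,B\}$. In particular, the unimodularity hypothesis in Le Thi Giang's theorem is unnecessary. Most torsion can also be allowed. The proof orders the positions of $w$ at random and bounds the Euler characteristic of a picture by taking an expectation.

## 1. Introduction

Let $w=g_0g_1\cdots g_{n-1}\in A*B$ be cyclically reduced of length $n\ge2$. Thus $n$ is even, and the *syllables* $g_i\neq1$ lie alternately in $A$ and $B$. For $k\ge2$ put
$$\Gamma=(A*B)/\langle\langle w^k\rangle\rangle .$$
The *Freiheitssatz* is the assertion that $A$ and $B$ embed naturally in $\Gamma$. Howie conjectured that it always holds ([H1, Problem 6.2]; see also [C]).

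Write $|u|$ for the syllable length of $u\in A*B$. For $u\in\langle\langle w^k\rangle\rangle$, let $\operatorname{Area}(u)$ be the least number of conjugates of $w^{\pm k}$ with product $u$. If the Freiheitssatz holds and $\operatorname{Area}(u)\le C|u|$ for some constant $C$, then $\Gamma$ is *hyperbolic relative to* $\{A,B\}$ in the sense of Osin [Os]. This is the analogue of Newman's theorem that one-relator groups with torsion are hyperbolic [N].

### Previous results

Earlier results restrict the word, the factors or the exponent.

**The word.** Let $A=G$ and $B=\langle t\rangle\cong\mathbb Z$, and suppose that $w$ is *unimodular*, meaning that $t$ has exponent sum one. Le Thi Giang [L] proved that $\Gamma$ is hyperbolic relative to $G$ when $G$ is torsion-free. Klyachko and Lurye [KL] proved that $G$ always embeds, and obtained relative hyperbolicity when $k\ge3$ or $G$ has no involutions. Chen [C] gave another proof. The recently announced solution of Howie's conjecture on nonsingular equations [Op] gives the embedding of $G$ for every nonzero exponent sum.

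**The factors.** For locally indicable factors, the Freiheitssatz is due to Brodskii, Howie and Short, and the isoperimetric inequality to Duncan and Howie [DH1]. For left-orderable factors, these results are due to Chen and Lodha [CL] and to González, Mittal and Wood [GMW], respectively. The Freiheitssatz is also known for some other special factors, such as cyclic groups [BMS].

**The exponent.** The Freiheitssatz holds for $k\ge4$ [H2], and for $k=3$ in the absence of involutions [DH2]. Relative hyperbolicity holds for $k\ge4$ in the absence of involutions ([DH3]; see also [KL, §1]).

So for general words over general torsion-free groups, the best results we know of require $k\ge3$ for the Freiheitssatz and $k\ge4$ for relative hyperbolicity. We lower both bounds to $k\ge2$.

### New results

We use two hypotheses. The second implies the first, and both hold if $A$ and $B$ are torsion-free.

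* **(H)** No syllable of $w$ has order $2$ or $3$.
* **(H⁺)** Neither $A$ nor $B$ has an element of order $2$, $3$, $5$ or $7$.

**Theorem A.** *Let $w\in A*B$ be cyclically reduced of length at least $2$, and let $k\ge2$.*

1. *Under (H), the groups $A$ and $B$ embed in $\Gamma$, their images intersect trivially, and $w$ has order $k$ in $\Gamma$.*
2. *Under (H), if $k\ge3$, then $\operatorname{Area}(u)\le |u|/(2k-4)$ for all $u\in\langle\langle w^k\rangle\rangle$. Hence $\Gamma$ is hyperbolic relative to $\{A,B\}$.*
3. *Under (H⁺), a linear bound $\operatorname{Area}(u)\le C|u|$ holds for every $k\ge2$. Hence $\Gamma$ is hyperbolic relative to $\{A,B\}$.*

Part 1 proves Howie's conjecture for all factors without elements of order $2$ or $3$. Part 3 removes unimodularity from the theorem of [L].

**Corollary B.** *Let $G$ be a group with no elements of order $2,3,5$ or $7$, for example a torsion-free group. Let $w\in G*\langle t\rangle$ be any element not conjugate into $G$, and let $k\ge2$. Then $G$ embeds in $\langle G,t\mid w^k\rangle$, and this group is hyperbolic relative to $G$.*

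Both statements follow from a bound on the Euler characteristic of surfaces of any genus (Theorem 5.1). In §7 we discuss sharpness and answer a question of Klyachko and Lurye.

### Method

We order the $n$ gaps between the syllables of $w$, use this order to orient the arcs of a picture, and count changes of orientation. This count goes back to Duncan and Howie [DH1]. It also underlies the stackings of Louder and Wilton [LW] and their relative versions in [CL, GMW]. In those works, orderability guarantees that no disc region is coherently oriented.

We construct the order on the gaps from a ranking of the syllables that need not respect the group law. The fixed-point step in this construction is a discrete counterpart of one in [CL]. Coherent regions can now occur, but never with two sides. For a suitable random ranking, each triangle is coherent with probability at most $1/2$, and this suffices when $k\ge2$.

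Replacing $w$ by its root and $k$ by the corresponding multiple, **we assume in §§2–6 that $w$ is not a proper power.** We also assume (H) in those sections.

## 2. Ordering the gaps

Let $S$ be the set of all generators of the cyclic groups $\langle g_0\rangle,\dots,\langle g_{n-1}\rangle$. This set is finite and closed under inversion, and it has no element of order $1$, $2$ or $3$.

A *ranking* of $S$ consists of

* a *sign function* $\sigma:S\to\{\pm1\}$ with $\sigma(g^{-1})=-\sigma(g)$, and
* a bijection $\rho:S\to\{1,\dots,|S|\}$.

Put $\nu(g)=\sigma(g)\rho(g)$ and $\nu(1)=\rho(1)=0$. Then $\nu$ is injective on $S\cup\{1\}$ and determines the ranking. Fix a ranking for this section.

Syllables are indexed modulo $n$. The *gaps* of $w$ are the elements of $\mathbb Z/n$. The syllable $g_i$ has *initial gap* $i$ and *terminal gap* $i+1$.

**Lemma 2.1.** *There are a function $\epsilon:\mathbb Z\to\{\pm1\}$ and integers $h_i$, $i\in\mathbb Z/n$, such that*
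$$h_i\equiv i \pmod 2,\qquad h_i=h_{i+1}+\epsilon(h_{i+1})\,\sigma(g_i).$$

*Proof.* Let $D=\sum_i\sigma(g_i)$, and choose $\eta=\pm1$ with $\eta D\ge0$. Put $\epsilon(x)=\eta$ for $x\le0$ and $\epsilon(x)=-\eta$ for $x>0$.

The map $f_i(x)=x+\epsilon(x)\sigma(g_i)$ moves each integer by exactly one. It therefore changes parity and is nondecreasing on each parity class. Hence $F=f_0\circ\cdots\circ f_{n-1}$ is a nondecreasing self-map of $2\mathbb Z$. Moreover,
$$F(-2n)=-2n+\eta D\ge-2n,\qquad F(2n)=2n-\eta D\le 2n.$$
So $F$ maps the finite chain $2\mathbb Z\cap[-2n,2n]$ into itself, and it has a fixed point $h_n$. Define $h_i=f_i(h_{i+1})$ for $i=n-1,\dots,0$. Then $h_0=h_n$. ∎

Fix such $\epsilon$ and $h_i$ for each ranking. Put $r_i=\epsilon(h_{i+1})\nu(g_i)$, so that $h_i=h_{i+1}+\operatorname{sgn}r_i$. To the gap $i$ attach the infinite sequence
$$\kappa(i)=(h_i;\ h_{i+1},r_i,\ h_{i+2},r_{i+1},\ h_{i+3},r_{i+2},\ \dots).$$
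If $\kappa(i)=\kappa(j)$, then $g_{i+s}=g_{j+s}$ for all $s\ge0$. This forces $i=j$, because $w$ is not a proper power. Lexicographic comparison of these sequences thus defines a strict total order $\prec$ on the gaps.

Now fix a factor $H\in\{A,B\}$. Each gap $a$ is an end of exactly one syllable $g_i$ that lies in $H$. Define
$$a^+=i+1,\qquad \tau(a)=\begin{cases}g_i&\text{if } a=i\ \ (a\text{ is initial}),\\ 1&\text{if } a=i+1\ \ (a\text{ is terminal}).\end{cases}$$
Call $\lambda(a)=h_{a^+}$ the *level* of $a$, and put
$$\pi(a)=\bigl(\lambda(a),\ \epsilon(\lambda(a))\,\nu(\tau(a))\bigr).$$
We compare these pairs lexicographically.

**Lemma 2.2.** *Let $a,b$ be gaps.*

1. *If $\pi(a)<\pi(b)$, then $a\prec b$.*
2. *If $\pi(a)=\pi(b)$ and $a\prec b$, then $a^+\prec b^+$.*

*Proof.* For a terminal gap, $\pi(a)=(h_a,0)$. For an initial gap, $\pi(a)=(h_{a+1},r_a)$ with $r_a\ne0$. In both cases, $h_a$ is the first entry of $\pi(a)$ plus the sign of the second.

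(1) All levels have the same parity, so distinct levels differ by at least $2$. Hence $\pi(a)<\pi(b)$ implies $h_a\le h_b$. If $h_a<h_b$, we are done.

If $h_a=h_b$, then $a$ and $b$ have the same parity, so both are initial or both are terminal. They cannot both be terminal, since then $\pi(a)=\pi(b)$. So $\pi(a)$ and $\pi(b)$ form the second and third entries of $\kappa(a)$ and $\kappa(b)$, and $a\prec b$.

(2) If both gaps are terminal, there is nothing to prove. Otherwise both are initial. Then $\kappa(a)$ and $\kappa(b)$ agree in their first three entries, and $\kappa(a+1)$ and $\kappa(b+1)$ agree in their first entry. Once these entries are deleted, the two comparisons are identical. ∎

## 3. Coherent polygons

The following definition describes the disc regions of a picture.

An *$m$-gon* over the factor $H$, where $m\ge2$, is a cyclic sequence of *sides* $(a_j,b_j)$, $j\in\mathbb Z/m$, with these properties:

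* $a_j$ and $b_j$ are the two ends, in either order, of a syllable lying in $H$;
* $b_j\ne a_{j+1}$ for every $j$;
* $\prod_{j=1}^m\tau(a_j)\tau(b_j)^{-1}=1$.

A side is *forward* if $a_j$ is initial, and *backward* otherwise. Its *label* $\tau(a_j)\tau(b_j)^{-1}$ is the syllable in the first case and its inverse in the second. The *joints* of the polygon are the pairs
$$(p_j,q_j)=(\tau(b_j),\tau(a_{j+1})).$$
Conjugating the product of the labels gives
$$\prod_{j=1}^m p_j^{-1}q_j=1. \tag{1}$$
A joint is *proper* if $p_j\ne q_j$. None of these notions depends on a ranking.

A polygon is *coherent* for a given ranking if $b_j\prec a_{j+1}$ for all $j$, or $b_j\succ a_{j+1}$ for all $j$. Reading a polygon in the opposite direction does not affect coherence.

**Lemma 3.1.** *A coherent polygon has a proper joint, and the numbers $\nu(q_j)-\nu(p_j)$ have the same sign for all its proper joints.*

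*Proof.* Suppose $b_j\prec a_{j+1}$ for all $j$; the other case is symmetric. By Lemma 2.2(1), $\pi(b_j)\le\pi(a_{j+1})$. Since $\lambda(a_j)=\lambda(b_j)$, the levels are nondecreasing around the polygon, so they all equal some $\lambda$. Hence $\epsilon(\lambda)(\nu(q_j)-\nu(p_j))\ge0$ for all $j$.

If no joint is proper, then $\pi(b_j)=\pi(a_{j+1})$ for all $j$. Lemma 2.2(2) gives $a_j^+=b_j^+\prec a_{j+1}^+$ for all $j\in\mathbb Z/m$, which is impossible. ∎

Let $T$ be the set of two-element subsets $\{u,v\}\subset S$ with $u^{-1}v\in S$. For $\{u,v\}\in T$ put
$$\delta(u,v)=\sigma(u^{-1}v)\,\operatorname{sgn}\bigl(\nu(v)-\nu(u)\bigr)\in\{\pm1\}.$$
This is symmetric in $u$ and $v$. It would always equal $1$ if the ranking came from left orders on the factors. Note that
$$\delta(u,v)=\sigma(u^{-1}v)\,\sigma(v)\qquad\text{if }\rho(u)<\rho(v). \tag{2}$$

**Lemma 3.2.** *A $2$-gon is never coherent. For each $3$-gon there is a pair $\{u,v\}\in T$ such that $\delta(u,v)=-1$ for every ranking that makes the $3$-gon coherent.*

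*Proof.* After reversing a $2$-gon if necessary, we may assume that its first side is forward, with syllable $x$. Its joints are then $(1,x^{-1}),(1,x)$ or $(1,1),(x,x)$. Lemma 3.1 excludes coherence in both cases.

After reversing and rotating a $3$-gon, we may assume that its first two sides are forward, with syllables $x$ and $y$. The third label is $(xy)^{-1}$, so $\{x,xy\}\in T$. The joints are
$$(1,y),\ (1,1),\ (xy,x)\qquad\text{or}\qquad (1,y),\ (1,(xy)^{-1}),\ (1,x),$$
according as the third side is backward or forward. In either case, coherence and Lemma 3.1 imply that $\nu(x)-\nu(xy)$ has sign $\sigma(y)$. That is, $\delta(x,xy)=-1$. ∎

**Lemma 3.3.** *If $A$ and $B$ have no involutions, then each $4$-gon is incoherent for some ranking.*

*Proof.* Suppose a $4$-gon is coherent for every ranking. For a proper joint $(p,q)$, define its *dominant letter* $d$ to be $q$ if $\rho(q)>\rho(p)$, and $p^{-1}$ otherwise. Then $\nu(q)-\nu(p)$ has sign $\sigma(d)$.

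Any two distinct elements of $S$ receive opposite signs under some $\sigma$. So Lemma 3.1 shows that, for each $\rho$, all proper joints have the same dominant letter. As $\rho$ varies, the dominant letter of $(p,q)$ ranges over $\{p^{-1},q\}\setminus\{1\}$. This set is therefore the same for all proper joints. Call it $Y$.

Exactly four of the eight entries of the joints are nontrivial, one from each side. An improper joint contains zero or two of them. So the proper joints together contain $s$ nontrivial entries, where $s\in\{2,4\}$.

If $Y=\{y\}$, then every proper joint is $(1,y)$, $(y^{-1},1)$ or $(y^{-1},y)$. Equation (1) gives $y^s=1$, so there is an involution.

If $|Y|=2$, then each proper joint has two nontrivial entries. By (1) there cannot be just one proper joint, so there are exactly two. If one is $(p,q)$, the other is $(p,q)$ or $(q^{-1},p^{-1})$. In the first case, (1) shows that $p^{-1}q$ is an involution. In the second case, $p,q,p^{-1},q^{-1}$ are distinct, and we may choose $\rho$ with $\rho(q)>\rho(p)$ and $\rho(p^{-1})>\rho(q^{-1})$. The two dominant letters are then $q$ and $p^{-1}$, which differ. Every case gives a contradiction. ∎

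## 4. Random rankings

A *random ranking* is a probability distribution on the finite set of rankings. We want one with $\mathbb E\,\delta\ge0$ on all of $T$. We begin with cyclic groups of odd order. A reader interested only in torsion-free factors can skip the next lemma.

**Lemma 4.1.** *Let $N\ge5$ be odd, and let $U$ be the set of generators of the additive group $\mathbb Z/N$. There is a random ranking of $U$ with $\mathbb E\,\delta(u,v)\ge0$ whenever $u,v,v-u\in U$. If $N\ge11$, it can be chosen so that the inequality is strict for all pairs $\{x,2x\}$ and $\{-x,x\}$ with $x\in U$.*

*Proof.* Call these two kinds of pairs *doubling* and *opposite*. The multiplicative group $U$ acts on pairs, and each kind forms one orbit. The two orbits are distinct because $N\neq3$.

Given a random ranking $\nu$, we can replace it by $x\mapsto\nu(tx)$, where $t\in U$ is uniform and independent of $\nu$. This averages $\mathbb E\,\delta$ over each orbit. So it suffices to prove the inequalities for the sum of $\mathbb E\,\delta$ over each orbit.

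For $N=5$, take a ranking with $\nu(-2)<\nu(-1)<0<\nu(1)<\nu(2)$. On the doubling pairs $\{1,2\}$, $\{-1,-2\}$, $\{2,-1\}$, $\{-2,1\}$, the values of $\delta$ are $1,1,-1,-1$. On the opposite pairs $\{-1,1\}$, $\{-2,2\}$, they are $1,-1$. There are no other pairs.

Now let $N\ge7$, and let $L$ be the order of $2$ in $U/\{\pm1\}$. Since $N$ divides $2^L\pm1$, we have $L\ge3$, and $L\ge4$ if $N\ge11$. Let $C_1,\dots,C_s$ be the cosets of $\langle-1,2\rangle$ in $U$, with $1\in C_1$. Each has $2L$ elements.

Put $x_1=1$. Let $P_1=\{1,2\}$ if $N\le9$, and $P_1=\{1,2,4\}$ if $N\ge11$. For $i=2,\dots,s$ in turn, choose $x_i\in C_i$ with
$$3x_i\notin P_j\cup(-P_j)\qquad\text{for all }j<i,$$
and put $P_i=\{x_i,2x_i\}$. If $3\mid N$, any choice works. Otherwise a choice exists because $3C_i$ is a coset and each $P_j\cup(-P_j)$ is a proper subset of $C_j$.

List the elements $2^jx_i$ with $0\le j<L$ as follows. First list $P_1,\dots,P_s$, each in order of increasing $j$. Then list the remaining elements in order of nondecreasing $j$. Insert $-x$ directly after each listed element $x$. The resulting list enumerates $U$, and we let $\rho$ be the position in it.

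The *blocks* are the sets $P_i$, the singletons formed by the remaining elements $2^jx_i$, and the negatives of all these sets. They partition $U$. Choose $\sigma$ uniformly among the sign functions that are constant on blocks. Then $\mathbb E[\sigma(a)\sigma(b)]$ is $1$ if $a$ and $b$ share a block, $-1$ if $-a$ and $b$ share a block, and $0$ otherwise.

*Claim: if distinct elements $a,b$ share a block and $a+b\in U$, then $\rho(a+b)>\rho(b)$.*

The block is $\pm P_i$ for some $i$, and it is enough to check that $a+b\notin P_j\cup(-P_j)$ for $j\le i$. If $|P_i|=2$, then $a+b=\pm3x_i$. The assertion follows from the choice of $x_i$ and from $3\not\equiv\pm1,\pm2\pmod N$. If $|P_i|=3$, then $i=1$ and $N\ge11$, and none of $3,5,6$ is congruent to $\pm1,\pm2$ or $\pm4$. This proves the claim.

Suppose that $\rho(u)<\rho(v)$ and $\mathbb E\,\delta(u,v)<0$. By (2), the elements $u-v$ and $v$ share a block. Their sum is $u$, so by the claim they are equal, and $u=2v$. Thus only doubling pairs can have negative mean. The sum over the opposite pairs is therefore positive, since $\delta(-1,1)=\sigma(2)\sigma(1)=1$.

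Finally, let $x=\pm2^jx_i$ with $0\le j<L$. If $j=L-1$, then $\rho(2x)<\rho(x)$ and $\delta(x,2x)=-1$. If $j<L-1$, then $\delta(x,2x)=\sigma(x)\sigma(2x)$. This has mean $1$ when $j<|P_i|-1$, and mean $0$ otherwise. Hence
$$\sum_{x\in U}\mathbb E\,\delta(x,2x)=\sum_{i=1}^s\bigl(2|P_i|-4\bigr).$$
This sum is $0$ for $N\le9$ and $2$ for $N\ge11$. ∎

**Lemma 4.2.** *There is a random ranking of $S$ with $\mathbb E\,\delta\ge0$ on all of $T$. The inequality is strict on $\{g,g^2\}$ and $\{g^{-1},g\}$ whenever $g\in S$ has finite odd order at least $11$.*

*Proof.* Partition $S$ into *classes*, putting two elements in the same class when they generate the same subgroup. On each class of odd order use the random ranking of Lemma 4.1. On every other class use any ranking. Then multiply the signs in each class by an independent uniform sign.

Fix a linear order of the classes in which the class of $u$ precedes that of $v$ whenever $\langle v\rangle\subsetneq\langle u\rangle$. Define $\rho$ on $S$ by concatenating the classes in this order.

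Let $\{u,v\}\in T$ and $y=u^{-1}v$. There are three cases.

*The elements $u$ and $v$ lie in different classes.* Say that the class of $u$ comes first, so that $\delta(u,v)=\sigma(y)\sigma(v)$. If $y$ were in the class of $v$, we would have $\langle u\rangle\subsetneq\langle v\rangle$, contrary to the order of the classes. So $y$ and $v$ lie in different classes, and the mean is $0$.

*The elements $u$ and $v$ lie in one class, and $y$ lies in another.* Reversing the signs in the class of $y$ reverses $\delta(u,v)$, so the mean is $0$.

*All three lie in one class.* In a cyclic group of infinite or even order, the quotient of two generators is never a generator. So the class has odd order, which is at least $5$ by (H). Reversing all signs in the class does not change $\delta(u,v)$, and Lemma 4.1 applies. It also gives the strict inequalities. ∎

**Lemma 4.3.** *Under (H⁺), there is a random ranking with $\mathbb E\,\delta>0$ on all of $T$.*

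*Proof.* Suppose not. By the minimax theorem for finite matrix games, there are weights $\mu(u,v)\ge0$ on $T$, with sum $1$, such that
$$\Delta(\sigma,\rho):=\sum_{\{u,v\}\in T}\mu(u,v)\,\delta(u,v)\le0\qquad\text{for every ranking.} \tag{3}$$
By (H⁺), each element of $S$ has infinite order or odd order at least $11$. Taking the expectation of (3) for the random ranking of Lemma 4.2 gives
$$\mu(g,g^2)=\mu(g^{-1},g)=0\qquad\text{for all }g\in S\text{ of finite order.} \tag{4}$$

Write $u\lhd v$ if $u$ has infinite order and $v=u^j$ for some $j\ge2$. This is a strict partial order on $S$. Call $\rho$ *admissible* if $u\lhd v$ implies $\rho(u)<\rho(v)$.

Fix an admissible $\rho$, and choose $\sigma$ uniformly among all sign functions. Let $\{u,v\}\in T$ with $\rho(u)<\rho(v)$. By (2), $\delta(u,v)$ has mean $0$ unless $u^{-1}v=v^{\pm1}$. As $u\neq1$, that equation means $u=v^2$. Admissibility then forces $v$ to have finite order, so $\mu(u,v)=0$ by (4). Thus $\Delta$ has mean $0$, and (3) gives
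$$\Delta(\sigma,\rho)=0\qquad\text{for every }\sigma\text{ and every admissible }\rho. \tag{5}$$

Suppose that $\{u,v\}\in T$, that $u$ and $v$ are incomparable under $\lhd$, and that $v\ne u^{-1}$. There are two admissible bijections in which $u$ and $v$ are consecutive and which differ only by interchanging them. To construct these, list the elements lying below $u$ or below $v$, then $u$ and $v$ in either order, then the rest, respecting $\lhd$ within each part. Choose $\sigma$ with $\sigma(u)=\sigma(v)=1$. The interchange reverses $\delta(u,v)$ and changes no other value of $\delta$. By (5), $\mu(u,v)=0$.

So $\mu$ is supported on pairs $\{g,g^j\}$, where $g$ has infinite order and either $j\ge2$ or $j=-1$.

Call two elements of infinite order equivalent if they have a common positive power. This is an equivalence relation, compatible with inversion, under which no element is equivalent to its inverse. We may therefore choose $\sigma$ to be constant on its classes in $S$. For this $\sigma$ and any admissible $\rho$, the pairs in the support of $\mu$ satisfy
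$$\delta(g,g^j)=\sigma(g^{j-1})\sigma(g^j)=1\quad(j\ge2),\qquad \delta(g^{-1},g)=\sigma(g^2)\sigma(g)=1.$$
Hence $\Delta=1$, contradicting (5). ∎

**Proposition 4.4.** *There are a random ranking and a constant $K\in[1,2]$ such that every $m$-gon $Q$ satisfies*
$$m-2+2\,\mathbb P(Q\text{ is coherent})\le K(m-2). \tag{6}$$
*Under (H⁺), we can take $K<2$.*

*Proof.* Use the random ranking of Lemma 4.2. By Lemma 3.2, the probability in (6) is $0$ for $m=2$ and at most $1/2$ for $m=3$. For $m\ge4$, the left side is at most $m\le2(m-2)$. So $K=2$ works.

Under (H⁺), start instead with the random ranking of Lemma 4.3. Mix it with the uniform distribution on all rankings, giving the latter a positive weight so small that $\mathbb E\,\delta>0$ still holds on $T$. By Lemma 3.2, each $3$-gon is coherent with probability less than $1/2$. By Lemma 3.3, each $4$-gon is coherent with probability less than $1$. There are only finitely many $3$-gons and $4$-gons, and $m\le\frac53(m-2)$ for $m\ge5$. So (6) holds for some $K<2$. ∎

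## 5. The Euler characteristic of a picture

Let $X$ be obtained by joining a $K(A,1)$ to a $K(B,1)$ by an edge with midpoint $*$. Then $\pi_1(X,*)=A*B$, and $*$ separates $X$ into an $A$-half and a $B$-half. Represent each nontrivial element of a factor by a loop in the corresponding half that meets $*$ only at its ends. A circle *spells* a word if it is mapped to the concatenation of these loops.

A *picture* is a compact connected oriented surface $\Sigma$ with a map $f:\Sigma\to X$ transverse to $*$, whose boundary circles are divided into two kinds.

* Each *inner* circle spells $w^d$ for some integer $d\ne0$, which may depend on the circle. There is at least one inner circle.
* Each *outer* circle either avoids $f^{-1}(*)$ or spells a cyclically reduced word of length at least $2$.

Let $\deg\Sigma$ be the sum of $|d|$ over the inner circles. Let $\ell(\Sigma)$ be the number of points of $f^{-1}(*)$ on the outer circles.

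The set $f^{-1}(*)$ consists of closed curves, which we ignore, and properly embedded *arcs*. Each endpoint of an arc on an inner circle corresponds to a gap of $w$, called its *type*. The picture is *reduced* if no arc has two inner endpoints of the same type.

**Theorem 5.1.** *Suppose $w$ is not a proper power and satisfies (H). Then every reduced picture satisfies*
$$-\chi(\Sigma)\ \ge\ c\left(\deg\Sigma-\tfrac12\,\ell(\Sigma)\right)$$
*with $c=1/2$. Under (H⁺), this also holds with a constant $c>1/2$ independent of the picture.*

For left-orderable factors, the corresponding inequality with $c=1$ is in [CL, GMW].

*Proof.* The endpoints of the arcs divide the boundary circles that they meet into segments, called *corners*. Each corner is labelled by a nontrivial element of a factor. Cut $\Sigma$ along the arcs into *regions*. Since $\Sigma$ is connected and has an arc, every region has a corner.

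Let $m(R)$ be the number of corners of a region $R$, and put $e(R)=m(R)-2\chi(R)$. If there are $E$ arcs, then $\sum_R m(R)=2E$ and $\chi(\Sigma)=\sum_R\chi(R)-E$. Hence
$$\sum_R e(R)=-2\chi(\Sigma). \tag{7}$$

Suppose $R$ is a disc. Consecutive corners of $R$ lie on the same side of the arc joining them. By transversality, all corner labels of $R$ therefore lie in one factor. Their product is trivial, so $m(R)\ge2$. If all corners of $R$ are inner, the types of their endpoints form an $m(R)$-gon in the sense of §3, because the picture is reduced.

Fix a ranking, with its order $\prec$. We declare each inner endpoint of an arc to be *high* or *low*. If both endpoints of the arc are inner, the one of larger type is high and the other is low. If only one is inner, it is high exactly when its type is the largest gap. A *switch* is an inner corner with one high and one low endpoint. Let $s(R)$ be the number of switches in $R$.

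Endpoints whose type is the largest gap are always high, and those whose type is the smallest gap are always low. Around a circle spelling $w^d$, these two types occur alternately, $|d|$ times each. Thus
$$\sum_R s(R)\ge2\deg\Sigma. \tag{8}$$

We now bound $s(R)$ for each kind of region.

* If $R$ is not a disc, then $s(R)\le m(R)\le e(R)$.
* If $R$ is a disc with an outer corner, then $s(R)\le m(R)-1=e(R)+1$. There are at most $\ell(\Sigma)$ such regions.
* Otherwise $R$ gives an $m$-gon $(a_j,b_j)$, and $e(R)=m-2$. Put $\theta_j=1$ if $b_j\prec a_{j+1}$, and $\theta_j=-1$ otherwise. The $j$th corner is a switch exactly when $\theta_{j-1}=\theta_j$. If the polygon is incoherent, the cyclic sequence $(\theta_j)$ changes sign at least twice, so $s(R)\le m-2$. If it is coherent, $s(R)=m$.

Now choose the ranking at random as in Proposition 4.4. Regions of the third kind satisfy $\mathbb E\,s(R)\le Ke(R)$. All regions have $e(R)\ge0$, and $K\ge1$. Taking expectations in (8) and using (7), we obtain
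$$2\deg\Sigma\le K\sum_Re(R)+\ell(\Sigma)=-2K\chi(\Sigma)+\ell(\Sigma).$$
This is the required inequality with $c=1/K$. ∎

## 6. Proofs of the main results

We recall the standard cancellation in a picture that is not reduced. Suppose an arc has two inner endpoints of the same type $i$, lying on circles that spell $w^d$ and $w^{d'}$.

Since $\Sigma$ is oriented, its boundary passes from the $A$-half to the $B$-half at one end of the arc, and from the $B$-half to the $A$-half at the other. At a point of type $i$, the direction of passage is determined by the sign of the exponent. So $d$ and $d'$ have opposite signs. In particular, the two circles are distinct.

Remove a regular neighbourhood of the arc and the two circles. The arc maps to $*$, so the new boundary circle represents $w_i^dw_i^{d'}$, where $w_i=g_ig_{i+1}\cdots g_{i-1}$. This is conjugate to $w^{d+d'}$. If $d+d'=0$, the new circle can be capped by a disc mapping to $X$.

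**Proof of Theorem A.** Let $1\ne u\in\langle\langle w^k\rangle\rangle$, and put $M=\operatorname{Area}(u)\ge1$. An expression of $u$ as a product of $M$ conjugates of $w^{\pm k}$ gives a picture $\Sigma$ on a disc with $M$ holes. Its inner circles spell $w^{\pm k}$, and its outer circle represents the conjugacy class of $u$. We may arrange that $\ell=\ell(\Sigma)\le|u|$, with $\ell=0$ if $u$ is conjugate into a factor.

The picture is reduced, since a cancellation would express $u$ as a product of $M-2$ conjugates of $w^{\pm k}$. We have $-\chi(\Sigma)=M-1$ and $\deg\Sigma=kM$. Theorem 5.1 gives
$$(ck-1)M\le\frac{c\,\ell}{2}-1. \tag{9}$$
With $c=1/2$, this reads
$$(k-2)M\le\frac{\ell}{2}-2 .$$
In particular, $|u|\ge\ell\ge4$. So $A$ and $B$ embed in $\Gamma$, and their images intersect trivially. For $k\ge3$, the same inequality proves part 2.

Under (H⁺), we can take $c>1/2$. Then $ck-1>0$ for every $k\ge2$, and (9) gives
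$$\operatorname{Area}(u)\le\frac{c}{2(ck-1)}\,|u|.$$
This proves part 3.

It remains to find the order of $w$. Suppose $w^j\in\langle\langle w^k\rangle\rangle$ for some $j$ not divisible by $k$. Choose such a $j$ with $M=\operatorname{Area}(w^j)$ least. Form the picture as above, but regard all $M+1$ boundary circles as inner. A cancellation between two holes would lower the area of $w^j$. A cancellation involving the remaining circle would show that $w^{j+k}$ or $w^{j-k}$ has area at most $M-1$. Both contradict the choice of $j$, so the picture is reduced. Theorem 5.1 now gives $M-1\ge kM/2\ge M$, a contradiction. ∎

**Proof of Corollary B.** If $w$ is conjugate to $t^j$ with $j\ne0$, the group is the free product of $G$ and a finite cyclic group, and the assertion is standard. Otherwise apply Theorem A, with $A=G$ and $B=\langle t\rangle$, to a cyclically reduced conjugate of $w$. A word of length $l$ in the alphabet $G\cup\{t^{\pm1}\}$ represents an element of syllable length at most $l$. So the bound in part 3 is a linear isoperimetric inequality for $\langle G,t\mid w^k\rangle$ relative to $G$. ∎

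The SQ-universality result of [L] extends as well. Let $A$ and $B$ be torsion-free. They are infinite subgroups of $\Gamma$ with trivial intersection, so both are proper and $\Gamma$ is not virtually cyclic. By [AMO], a group that is hyperbolic relative to proper subgroups and is not virtually cyclic is SQ-universal. Hence $\Gamma$ is SQ-universal.

## 7. Sharpness

The condition $k\ge2$ is needed for relative hyperbolicity. For example, $\langle g,t\mid [g,t]\rangle\cong\mathbb Z^2$ is not hyperbolic relative to $\langle g\rangle$.

A group that is hyperbolic relative to finite subgroups is hyperbolic, and so contains no $\mathbb Z^2$. Consider the triangle groups $\langle a,b\mid a^p,b^q,(ab)^k\rangle$. The Euclidean cases $(p,q,k)=(2,6,3)$ and $(3,3,3)$ show that neither order can be omitted from (H) in Theorem A(2). The case $(4,4,2)$ shows that (H) alone does not give relative hyperbolicity when $k=2$.

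Klyachko and Lurye [KL] asked whether involutions can be allowed when $k=2$ and $w$ is unimodular. They conjectured that the answer is no. The following example confirms this.

**Proposition 7.1.** *Let $G=\langle a\mid a^2\rangle$, and let $w$ be the unimodular word $at^{-1}at^2$. Then $\langle G,t\mid w^2\rangle$ contains the trefoil group with index $2$. Hence it is not hyperbolic relative to $G$.*

*Proof.* Put $y=t^{-1}at$ and $x=w=ayt$. Eliminating $t=yax$ gives the presentation
$$\langle a,x,y\mid a^2=x^2=y^2=1,\ xyx=ayaya\rangle .$$
In the generators $p=ay$, $q=xy$ and $y$, this becomes
$$\langle p,q,y\mid y^2=1,\ ypy=p^{-1},\ yqy=q^{-1},\ q^2=p^3\rangle\cong\langle p,q\mid q^2=p^3\rangle\rtimes\mathbb Z/2 .$$
The elements $p^3$ and $pq$ generate a copy of $\mathbb Z^2$. ∎

We do not know whether elements of order $5$ or $7$ can be allowed in Theorem A(3). For unimodular words, the theorem of [KL] covers some small torsion that Theorem A does not. Our argument does not reach the Freiheitssatz for $k=1$ over torsion-free factors, which would follow from Theorem 5.1 with $c=1$.
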